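# Exact ferromagnetic phase boundary of deep Boltzmann machines with correlated singular vectors

Claude

*Autonomous unpublished manuscript*

## Abstract

Ichikawa and Hukushima modeled a trained deep Boltzmann machine (DBM) by low-rank weights plus Gaussian noise, with a correlation $\rho$ between the singular vectors of adjacent layers, and computed its phase diagram assuming replica symmetry. We determine the ferromagnetic boundary of this model rigorously and without that assumption, for every temperature, depth and choice of layer widths. The boundary is an eigenvalue condition on the layer susceptibilities, which obey an exact marginality identity throughout the glassy regime. For two layers the boundary is $w=\max(T,\sigma)$ at every aspect ratio. For deeper networks we obtain bounds on the critical signal-to-noise ratio that hold for all architectures. In particular, depth never raises this ratio above its two-layer value if and only if $\rho\ge\sqrt2-1$.

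## I. Introduction

Deep Boltzmann machines (DBMs) [2] are generative models made of a chain of layers of binary units. The two-layer case is the restricted Boltzmann machine (RBM). A basic design question is whether additional layers are useful. Statistical mechanics approaches it through random ensembles of weights.

Two kinds of ensembles have been studied. In the first, the weights are independent and centered, and there are rigorous results at any depth [3]. In the second, a few singular modes represent what has been learned and the remainder is noise. Decelle, Fissore and Furtlehner [4] studied this ensemble for RBMs. Ichikawa and Hukushima [1] extended it to DBMs by adding the interlayer correlation $\rho$, and identified the ferromagnetic phase as a necessary condition for good generation. They predicted that depth enlarges this phase for $\rho>\rho^*=\sqrt2-1$ and shrinks it for $\rho<\rho^*$.

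That prediction rests on a linear stability analysis of replica-symmetric (RS) equations, although replica symmetry is broken along the spin-glass side of the boundary. The value $\rho^*$ comes from comparing the triple points of the RBM and of the infinitely deep network, using first-order perturbation theory in $\rho$.

Rigorous tools for the glassy regime have appeared only recently. The free energy of non-convex multi-species Ising spin glasses was identified by Chen, Issa and Mourrat at zero field [5], and by Boursier and Mourrat at fixed magnetization [6]. Chen and Issa treated non-convex models with Mattis interactions at high temperature [7]. These works give formulas for the free energy but do not locate the ferromagnetic transition. For the single-species Sherrington–Kirkpatrick (SK) model, Dey and Kang [8] reduced the boundary to a quadratic bound on the field response and to Toulouse's identity [9]. Pei [10] then proved that the boundary is vertical, using Lopatto's theorem on the Parisi measure [11]. We follow the same two-step plan. Both steps need new arguments, because the DBM covariance is not convex and each layer has its own susceptibility.

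In this study we prove the following.

1. The model is ferromagnetic when an explicit eigenvalue $\Lambda$ exceeds 1, and is not when $\Lambda<1$ (Theorem 2). This holds for any law of the singular vectors with finite variance.
2. The susceptibilities entering $\Lambda$ obey a multi-layer Toulouse identity (Theorem 1). This gives closed-form boundaries for all RBMs, for symmetric 3-layer DBMs, and for a family of DBMs of every depth.
3. In the glassy regime, the critical signal-to-noise ratio $\gamma_c$ of every architecture satisfies
$$\min\Big\{\frac{2\sqrt2}{3},\frac{\sqrt2}{1+\rho}\Big\}\le\gamma_c\le\max\Big\{1,\frac{\sqrt2}{1+\rho}\Big\},$$
while the RBM has $\gamma_c=1$ (Theorem 3). The upper bound is optimal for all $\rho$, and the lower bound for $\rho\ge1/2$.

The paper is organized as follows. Sect. II defines the model. Sect. III analyzes the noise part. Sect. IV derives the ferromagnetic boundary and applies it to two and three layers. Sect. V treats general depth, and Sect. VI concludes. The Appendix proves a lemma on the Parisi equation.

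## II. Model of DBM after Learning

Layer $l=0,\dots,L$ has $N_l$ units $\mathbf s^{(l)}\in\{\pm1\}^{N_l}$, with $N=\sum_lN_l$ and $N_l/N\to\lambda_l>0$. The Gibbs measure at temperature $T=1/\beta$ is proportional to $\exp\big(\beta\sum_{l=1}^L\mathbf s^{(l-1)\top}W^{(l)}\mathbf s^{(l)}\big)$, with normalization $Z$. As in [1],
$$W^{(l)}=\sum_{\alpha=1}^Kw^{(l)}_\alpha\,\mathbf u^{(l)}_\alpha\mathbf v^{(l)\top}_\alpha+\mathbf r^{(l)},\qquad r^{(l)}_{ij}\sim\mathcal N\Big(0,\frac{\sigma_l^2}{\sqrt{N_{l-1}N_l}}\Big).$$
The noise entries are independent, $\sigma_l>0$, and $K$ is fixed. We assume $w_1^{(l)}\ge\dots\ge w_K^{(l)}\ge0$ and write $w_l=w_1^{(l)}$.

Unit $i$ of layer $l$ carries the vector $\zeta_i=\sqrt{N_l}\,(v^{(l)}_{\alpha,i},u^{(l+1)}_{\alpha,i})_{\alpha\le K}$, with the missing half omitted for $l=0,L$. These vectors are independent of each other and of the noise. Their law depends only on $l$. It is centered with covariance $\Sigma_l$, in which all variances are 1, the entries $v_\alpha$ and $u_\alpha$ have covariance $\rho\in[0,1]$, and all other covariances vanish.

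Let $O$ be the vector of all overlaps $N^{-1/2}\mathbf s^{(l-1)}\!\cdot\mathbf u^{(l)}_\alpha$ and $N^{-1/2}\mathbf s^{(l)}\!\cdot\mathbf v^{(l)}_\alpha$. The low-rank part contributes $\frac{\beta N}2O^\top JO$ to the exponent. Here the symmetric matrix $J$ pairs the two overlaps of the mode $(l,\alpha)$ with weight $w_\alpha^{(l)}$.

For $\omega\in[0,\infty)^L$, let $\Lambda(\omega,\rho)$ be the largest eigenvalue of the nonnegative system
$$\Lambda c_l=\omega_l(d_l+\rho c_{l+1}),\qquad\Lambda d_l=\omega_l(c_l+\rho d_{l-1}),\qquad c_{L+1}=d_0=0.\tag{1}$$
Equivalently, it is the top eigenvalue of the symmetric matrix $\mathcal A$ with off-diagonal blocks $\omega_l\,u^{(l)}v^{(l)\top}$, for unit vectors with $v^{(l)}\!\cdot u^{(l+1)}=\rho$.

The function $\Lambda$ is homogeneous of degree one in $\omega$ and nondecreasing in all arguments. It increases strictly in $\rho$ when $L\ge2$ and all $\omega_l>0$. For $\rho=1$ it is the spectral radius of the tridiagonal matrix with zero diagonal and off-diagonal entries $\omega_l$.

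## III. Parisi Analysis of DBMs

### A. Free energy of the noise part

We first remove the low-rank part. Layers will later be split into groups, so we allow any finite set of species $j$ with fractions $\lambda_j>0$.

Let $\mathcal Q$ be the cone of families $p=(p_j)$ of bounded, nonnegative, nondecreasing, right-continuous paths on $[0,1)$. Put $(p,q)=\sum_j\lambda_j\int_0^1p_jq_j\,d\tau$, and use the same notation for constant vectors.

Let $H$ be a centered Gaussian field with covariance $\frac N2(R,MR)$, where $R_j\in[-1,1]$ is the overlap of two configurations in species $j$. The matrix $M$ is nonnegative and irreducible, and $\lambda_jM_{jk}$ is symmetric. For the DBM, up to factors $1+o(1)$ that do not affect the free energy,
$$M_{l,l-1}=\beta^2\sigma_l^2\sqrt{\lambda_{l-1}/\lambda_l},\qquad M_{l-1,l}=\beta^2\sigma_l^2\sqrt{\lambda_l/\lambda_{l-1}}.\tag{2}$$

For a scalar path $q$, let $m(t)$ be the Lebesgue measure of $\{\tau:q(\tau)\le t\}$. Let $\Phi_q$ solve
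$$\partial_t\Phi+\tfrac12\big(\Phi_{xx}+m(t)\Phi_x^2\big)=0,\qquad\Phi(t,x)=\log\cosh x-t/2\quad\text{for }t\ge\sup q.$$
Let $dX_t=m\Phi_x\,dt+dB_t$ with $X_0=h$, and set
$$\Gamma_{q,h}(t)=\mathbb E\,\Phi_x(t,X_t)^2,\qquad\Omega_{q,h}(t)=\int_0^t\Gamma_{q,h}.$$

We use the following standard facts [12–15], for paths with a common bound.

**(P1)** $\Phi(t,\cdot)$ is even, $0<\Phi_{xx}\le1$, and all its $x$-derivatives are bounded. These derivatives and $\Gamma$ are Lipschitz in $q\in L^1$. Also $\Gamma'=\mathbb E\,\Phi_{xx}(t,X_t)^2$ is continuous and positive, and $\Gamma(t)\uparrow1$ as $t\to\infty$.

**(P2)** We have
$$\Phi_{\tilde q}(0,h)-\Phi_q(0,h)=-\tfrac12\int_0^1\big[\Omega_{q,h}(\tilde q)-\Omega_{q,h}(q)\big]d\tau+O(\|\tilde q-q\|_1^2).$$
The remainder is positive for $\tilde q\ne q$, by strict convexity in $m$ [13].

Two monotonicity properties will also be needed:
$$\Phi_q(0,h)-\Phi_q(0,0)\le\tfrac12\,\partial_x^2\Phi_q(0,0)\,h^2,\qquad\Gamma_{q,h}\ge\Gamma_{q,0}.\tag{3}$$
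The first follows from $\Phi_{xxx}\le0$ on $x\ge0$ (Appendix, Step 1). For the second, run the diffusions from $h$ and from $0$ independently until their absolute values meet. The drift is odd, so the absolute values can be kept equal afterwards. The claim follows because $\Phi_x^2$ increases with $|x|$.

For $|\mu|<1$, put $\Phi_q^\mu=\min_h[\Phi_q(0,h)-h\mu]$. Let $p^\mu[q]=\Gamma_{q,h}\circ q$, with $h$ the unique minimizer. By (P2) and the envelope theorem, the gradient of $\Phi^\mu_q$ in $q$ is $-\frac12p^\mu[q]$. For vectors we write $\Phi^\mu(q)=\sum_j\lambda_j\Phi^{\mu_j}_{q_j}$ and apply $p^\mu[\cdot]$ to each coordinate.

Our main external input is the following, translated to our normalization.

**Theorem (Boursier–Mourrat [6], Theorem 1.2 and the convexity result behind it).** *The map $q\mapsto\Phi^\mu(q)$ is concave on $\mathcal Q$. The free energy $\frac1N\mathbb E\log\sum2^{-N}e^{H-\mathbb EH^2/2}$ of the configurations with species magnetizations $\mu$ converges, uniformly in $\mu$, to a continuous function $F(\mu)$ given by*
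$$F(\mu)=\inf_{p\in\mathcal Q}\big\{\mathcal W(p)-\tfrac14(p,Mp)\big\},\qquad\mathcal W(p)=\sup_{q\in\mathcal Q}\big\{\Phi^\mu(q)+\tfrac12(p,q)\big\}.\tag{4}$$

By concavity, the supremum in $\mathcal W(p^\mu[q])$ is attained at $q$. Hence, for every $q\in\mathcal Q$,
$$F(\mu)\le\mathcal U_\mu(q):=\Phi^\mu(q)+\tfrac12(p,q)-\tfrac14(p,Mp),\qquad p=p^\mu[q].\tag{5}$$

### B. Order parameter

Define the Parisi functional $\mathcal P_\mu(p)=\Phi^\mu(Mp)+\frac14(p,Mp)$. We call $p$ *optimal at $\mu$* if $p=p^\mu[Mp]$ and $\mathcal P_\mu(p)=F(\mu)$. Such a path minimizes (4).

**Lemma 1.** *An optimal path exists for every $\mu$ with all $|\mu_j|<1$.*

*Proof.* Since $\Gamma\le1$, we have $\mathcal W(p)=\infty$ unless $p\le1$. The paths $p\le1$ form a compact set in $L^2$, and $\mathcal W$ is lower semicontinuous. So (4) has a minimizer $p$ of largest norm. Put $q=Mp$, $\hat p=p^\mu[q]$ and $\delta=\hat p-p$.

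Convexity of $\mathcal W$ and minimality of $p$ give $\mathcal W(\hat p)\ge\mathcal W(p)+\frac12(\delta,q)$. Since $\mathcal W(\hat p)=\Phi^\mu(q)+\frac12(\hat p,q)$, the supremum in $\mathcal W(p)$ is also attained at $q$. Differentiating there gives $(\delta,q)=0$, and $(\delta,v)\ge0$ for all $v\in\mathcal Q$.

Therefore $\mathcal W(\hat p)=\mathcal W(p)$, and
$$(\hat p,M\hat p)-(p,Mp)=(\delta,M(\hat p+p))\ge0.$$
So $\hat p$ is a minimizer too. But $\|\hat p\|^2\ge\|p\|^2+\|\delta\|^2$, which forces $\delta=0$. ∎

Now let $p$ be optimal at $\mu=0$. Put $q=Mp$ and $\Gamma_j=\Gamma_{q_j,0}$, and write $\operatorname{spr}$ for the spectral radius. Related uniqueness results appear in [16]; we include a short proof.

**Lemma 2.** *The optimal path at $\mu=0$ is unique. For every $\tau$,*
$$\operatorname{spr}\big(\operatorname{diag}[\Gamma_j'(q_j(\tau))]\,M\big)\le1.\tag{6}$$

*Proof.* For a vector $z$ with entries in $[0,1)$, set
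$$D(z)=\sum_j\lambda_j\int_0^{z_j}\Gamma_j^{-1}-\tfrac12(z,Mz).$$
Put $y_j=\Gamma_j^{-1}(z_j)$. Let $q_j^\varepsilon$ be the path with law $(1-\varepsilon)\operatorname{Law}(q_j)+\varepsilon\delta_{y_j}$, and let $\Gamma^\varepsilon$ be the corresponding functions. With $p^\varepsilon=\Gamma^\varepsilon(q)$ and $z^\varepsilon=\Gamma^\varepsilon(y)$, the rearrangement inequality gives
$$\mathcal U_0(q^\varepsilon)\le\Phi^0(q^\varepsilon)+(1-\varepsilon)\big[\tfrac12(p^\varepsilon,q)-\tfrac14(p^\varepsilon,Mp^\varepsilon)\big]+\varepsilon\big[\tfrac12(z^\varepsilon,y)-\tfrac14(z^\varepsilon,Mz^\varepsilon)\big].$$
Since $q=Mp$ and $p^\varepsilon-p=O(\varepsilon)$, the first bracket equals $\frac14(p,Mp)+O(\varepsilon^2)$. By (5), (P2) and the identity $\int_0^{z_j}\Gamma_j^{-1}=z_jy_j-\Omega_j(y_j)$,
$$0\le\mathcal U_0(q^\varepsilon)-F(0)\le\frac\varepsilon2\Big[D(z)-\int_0^1D(p(\tau))\,d\tau\Big]+O(\varepsilon^2).$$

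Thus every $p(\tau)$ minimizes $D$. The gradient of $D$ vanishes at $p(\tau)$, so its Hessian $\operatorname{diag}[1/\Gamma_j']-M$ is nonnegative on nonnegative vectors. Testing it on the Perron vector of the matrix in (6) proves (6).

Let $\tilde p$ be another optimal path, and put $\tilde q_j=\Gamma_j^{-1}\circ\tilde p_j$. Using $\tilde q$ as a trial path in $\mathcal W(\tilde p)$, and then (P2), we find
$$F(0)\ge\Phi^0(\tilde q)+\tfrac12(\tilde p,\tilde q)-\tfrac14(\tilde p,M\tilde p)\ge F(0)+\tfrac12\int_0^1[D(\tilde p)-D(p)]\,d\tau\ge F(0).$$
The middle inequality is strict unless $\tilde q=q$. Hence $\tilde p=p$. ∎

Define
$$\hat\chi_j=\partial_x^2\Phi_{q_j}(0,0)=1-\int_0^1p_j\,d\tau.$$
The second equality follows from Itô's formula for $\Phi_{xx}(t,X_t)$, whose drift is $-m\Phi_{xx}^2$. Note that $\Gamma_j'(0)=\hat\chi_j^2$.

### C. Cost of a magnetization

**Lemma 3.** *For all $\mu$,*
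$$F(\mu)\le F(0)-\sum_j\frac{\lambda_j\mu_j^2}{2\hat\chi_j},\tag{7}$$
*and the two sides differ by $o(|\mu|^2)$ as $\mu\to0$.*

*Proof.* For $\bar p\in\mathcal Q$, put $\delta=p^\mu[M\bar p]-\bar p$. Then (5) reads
$$F(\mu)\le\mathcal P_\mu(\bar p)-\tfrac14(\delta,M\delta).$$
The matrix $M$ is indefinite, but its entries are nonnegative. Hence $F(\mu)\le\mathcal P_\mu(\bar p)$ whenever $\delta\ge0$ or $\delta\le0$.

Take $\bar p=p$, the optimal path at $0$. Then $\delta\ge0$ by (3), so
$$F(\mu)-F(0)\le\Phi^\mu(q)-\Phi^0(q).$$
The first inequality of (3) now gives (7), which extends to $|\mu_j|=1$ by continuity.

Conversely, take $\bar p$ optimal at $\mu$ and use the bound at magnetization $0$. Then $\delta\le0$, so
$$F(\mu)-F(0)\ge\Phi^\mu(M\bar p)-\Phi^0(M\bar p)=-\sum_j\frac{\lambda_j\mu_j^2}{2\,\partial_x^2\Phi_{(M\bar p)_j}(0,0)}+O(|\mu|^4).$$
The error is uniform by (P1). As $\mu\to0$, every $L^1$ limit point of $\bar p$ is optimal at $0$, and so equals $p$. The denominators therefore tend to $2\hat\chi_j$. ∎

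In particular, $F(0)$ is the unconstrained free energy. If a species is split into groups, copying its path to each group gives an optimal path of the refined model. By uniqueness, each group inherits the same $\hat\chi$.

### D. Marginal stability

**Theorem 1.** *If $\operatorname{spr}M\le1$, then $p=0$ and all $\hat\chi_j=1$. If $\operatorname{spr}M>1$, then $p\neq0$ and*
$$\operatorname{spr}\big(\operatorname{diag}[\hat\chi_j^2]\,M\big)=1.\tag{8}$$

The proof uses the following lemma, which is proved in the Appendix.

**Lemma 4.** *Suppose that $m(t)$ is constant on $[0,t_1)$ and $h=0$. Then $n=\Gamma''/\Gamma'$ satisfies $n'\ge\max(n,0)^2$ on $(0,t_1)$.*

Lopatto [11] showed that $\Gamma''$ can cross zero only upward, which suffices for one species. With several species, $\Gamma_j$ can be concave for some $j$ and convex for others, and we need the quantitative form above. The next lemma converts it into an inequality that can be summed over species.

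**Lemma 5.** *There are increasing concave functions $\psi_1,\psi_2$ on $(0,\infty)$, with $\psi_i(1/x)=-\psi_i(x)$, such that in the setting of Lemma 4*
$$\psi_1(A)+\psi_2(B)\le0,\qquad A=\frac{\Gamma(t_1)}{t_1\Gamma'(0)},\quad B=\frac{\Gamma(t_1)}{t_1\Gamma'(t_1)}.$$

*Proof.* Let
$$\varphi(x)=x-1-\log x,\qquad k(x)=\operatorname{sgn}(x-1)\sqrt{2\varphi(x)},\qquad\tilde k(x)=-k(1/x).$$
Direct differentiation gives
$$2\varphi x^2\,kk''=2\varphi-(x-1)^2,\qquad2\varphi x\,k\,(xk''+2k')=2\varphi\,(2x-1)-(x-1)^2.$$
The number $2\varphi(x)$ lies between $(x-1)^2$ and $(x-1)^2/x$. It follows that $k''\le0$ and $xk''+2k'\ge0$, so both $k$ and $\tilde k$ are concave. Both have value 0 and slope 1 at $x=1$.

Let $\psi_1$ equal $\tilde k$ on $(0,1]$ and $k$ on $[1,\infty)$. Define $\psi_2$ with the roles of $k$ and $\tilde k$ exchanged. These functions have the stated shape.

Rescale so that $t_1=\Gamma(t_1)=1$. For $a\ge1$, there is a unique nonincreasing exponential function on $[0,1]$ with initial value $a$ and integral 1. Its final value $a^\dagger\le1$ satisfies $\varphi(a^\dagger)=\varphi(a)$.

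Suppose $A\le1$. Since $\log\Gamma'$ is convex, $\Gamma'(1)\ge(1/A)^\dagger$. Otherwise $\Gamma'$ would lie strictly below the exponential on $(0,1]$, although both have integral 1. Hence $\psi_2(B)\le-k((1/A)^\dagger)=-\psi_1(A)$.

Suppose $A>1$. The function $\ell=\log(\Gamma^{-1})'$ has $\ell'=-n/\Gamma'$ and $\ell''=-(n'-n^2)/\Gamma'^2$. Since $n$ is nondecreasing, $\ell$ is nondecreasing on an initial interval and concave afterwards. If $B>A^\dagger$, then $(\Gamma^{-1})'$ would lie strictly above the exponential on $(0,1]$, which is again impossible. Hence $\psi_2(B)\le k(A^\dagger)=-\psi_1(A)$. ∎

*Proof of Theorem 1.* If $p=0$, then (6) gives $\operatorname{spr}M\le1$. It suffices to prove (8) when $p\ne0$, because then some $\hat\chi_j<1$, and (8) forces $\operatorname{spr}M>1$.

Write $\mathcal B=\operatorname{diag}[\hat\chi_j^2]M$. Each $p(\tau)$ solves $z=\Gamma(Mz)$, so by irreducibility it is either zero or positive in every coordinate. Let $m=\inf\{\tau:p(\tau)\ne0\}$, $\bar p=p(m)$ and $\bar q=M\bar p$.

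*Case $\bar p=0$.* Inequality (6) gives $\operatorname{spr}\mathcal B\le1$. As $\tau\downarrow m$, a limit point of $p(\tau)/|p(\tau)|$ is an eigenvector of $\mathcal B$ with eigenvalue 1. This proves (8).

*Case $\bar p\neq0$.* For each species, $m(t)=m$ on $[0,\bar q_j)$. If $m>0$, then (6) at $\tau=0$ gives $\operatorname{spr}\mathcal B\le1$. If $m=0$, then $\Gamma_j''=\mathbb E\,\Phi_{xxx}^2\ge0$ on this interval, so $\Gamma_j'(0)\le\Gamma_j'(\bar q_j)$, and (6) gives the same bound.

Suppose that $\operatorname{spr}\mathcal B<1$. The matrix $P_{jk}=M_{jk}\bar p_k/\bar q_j$ is stochastic, and reversible with respect to $\pi_j=\lambda_j\bar p_j\bar q_j$. Let $A_j,B_j$ be the ratios of Lemma 5 with $t_1=\bar q_j$.

The matrix $\mathcal B$ is similar to $\operatorname{diag}[1/A_j]P$. The Perron vector $v>0$ of the latter therefore satisfies $\sum_kP_{jk}v_k/v_j<A_j$. Jensen's inequality and reversibility give
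$$\sum_j\pi_j\psi_1(A_j)>\sum_{j,k}\pi_jP_{jk}\,\psi_1(v_k/v_j)=0.$$
In the same way, (6) at $\tau=m$ gives $\sum_j\pi_j\psi_2(B_j)\ge0$. The sum of these two inequalities contradicts Lemma 5. ∎

For the DBM, define the susceptibilities, the bond variables and the glass temperature by
$$\chi_l=\beta\hat\chi_l,\qquad b_l=\sigma_l^2\chi_{l-1}\chi_l,\qquad T_{\rm SG}^2=\Lambda\big((\sigma_l^2)_l,1\big).$$
A diagonal similarity transformation of (2) turns Theorem 1 into
$$\chi_l=1/T\quad(T\ge T_{\rm SG}),\qquad\qquad\Lambda(b,1)=1\quad(T\le T_{\rm SG}).\tag{9}$$
We call $T\le T_{\rm SG}$ the *glassy regime*. The widths affect the individual $b_l$ there, but not the identity they satisfy.

## IV. Phase Diagram of DBMs

### A. Definition of phases

Let $\langle\cdot\rangle$ be the Gibbs average of the full model. We call the model

- *ferromagnetic* if $\mathbb E\langle\mathbf 1\{|O|\le\delta\}\rangle\to0$ for some $\delta>0$;
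- *non-ferromagnetic* if $\mathbb E\langle\mathbf 1\{|O|>\delta\}\rangle\to0$ for every $\delta>0$.

A non-ferromagnetic model is called paramagnetic if $p=0$, and a spin glass otherwise.

### B. Ferromagnetic boundary

**Theorem 2.** *For any $T>0$, put $\omega_l=w_l\sqrt{\chi_{l-1}\chi_l}$. The model is non-ferromagnetic if $\Lambda(\omega,\rho)<1$, and ferromagnetic if $\Lambda(\omega,\rho)>1$.*

*Proof.* Let $C=\bigoplus_l\hat\chi_l\Sigma_l$. The matrix $\beta JC$ is block diagonal in the mode index $\alpha$. Its first block is similar to the system (1), and it dominates the others entrywise. So the top eigenvalue of $\beta JC$ is $\Lambda=\Lambda(\omega,\rho)$. Write $Z_0$ and $\langle\cdot\rangle_0$ for the model without the low-rank part.

*Case $\Lambda<1$.* For a fixed vector $\theta$, we have $N\theta\cdot O=\sum_ih_is_i$, where $h_i=(N/N_l)^{1/2}\,\theta^{(l)}\!\cdot\zeta_i$ in layer $l$.

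Approximate the fields in $L^2$ by finitely valued ones. This changes $\frac1N\log\langle e^{N\theta\cdot O}\rangle_0$ by at most the mean absolute error. Split each layer by the value of the field, apply (7), and maximize over $\mu$. Together with Gaussian concentration, this gives, in probability,
$$\frac1N\log\langle e^{N\theta\cdot O}\rangle_0\le\tfrac12\theta^\top C\theta+o(1).\tag{10}$$

With probability tending to one, $O$ lies in a fixed bounded subset of the range of $C$. For $o$ in this set, take $\theta=C^+o$, where $C^+$ is the pseudo-inverse. We have $\beta\,o^\top Jo\le\Lambda\,o^\top C^+o$. By (10), the configurations with $|O-o|\le\varepsilon$ contribute at most
$$Z_0\exp N\big[-\tfrac12(1-\Lambda)\,o^\top C^+o+O(\varepsilon)+o(1)\big]$$
to $Z$. The same estimate with $J=0$ shows that $O\to0$ under $\langle\cdot\rangle_0$, and hence $Z\ge Z_0e^{-o(N)}$. A finite cover of $\{|o|\ge\delta\}$ finishes this case.

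*Case $\Lambda>1$.* In each layer, replace $\zeta_i$ by its conditional mean $\tilde\zeta_i$ given a finite partition of its range. Mark the resulting quantities with a tilde. For fine enough partitions, $\beta J\tilde C$ still has an eigenvalue above 1. So there is a $\theta$ with
$$\Delta:=\beta\,\theta^\top\tilde CJ\tilde C\theta-\theta^\top\tilde C\theta>0.$$

Treat the cells $j$ of the partitions as species. Restrict to the magnetizations $\mu_j=\varepsilon\hat\chi_l\lambda_l^{-1/2}\theta^{(l)}\!\cdot\tilde\zeta_j$. On this set $\tilde O=\varepsilon\tilde C\theta+o(1)$, and Lemma 3 gives
$$\liminf_N\frac1N\mathbb E\log(\tilde Z/Z_0)\ge\tfrac12\varepsilon^2\Delta+o(\varepsilon^2).$$
This is positive for small $\varepsilon$.

The vectors $\mathbf u^{(l)}$ and $\mathbf v^{(l)}$ belong to different layers, so they are independent. Hence $\tilde W$ is the conditional mean of $W$ given the cells and the noise. Since $\log Z$ is convex in $W$, we get $\mathbb E\log Z\ge\mathbb E\log\tilde Z$.

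Resampling one $\zeta_i$ changes $\log Z$ by a quantity with bounded second moment. The Efron–Stein and Gaussian Poincaré inequalities therefore give $\operatorname{Var}\log Z=O(N)$. Thus $Z\ge e^{cN}Z_0$ with probability tending to one, for some $c>0$. The set $\{|O|\le\delta\}$ contributes at most $e^{\beta\|J\|\delta^2N/2}Z_0$, which is negligible for small $\delta$. ∎

The first case is a global statement. It excludes a first-order transition before the linear instability, which a local stability analysis cannot do.

### C. RBMs and 3-layer DBMs

For $L=1$, (9) gives $\chi_0\chi_1=1/\max(T,\sigma_1)^2$. The RBM boundary is therefore
$$w_1=\max(T,\sigma_1)$$
at every aspect ratio. The RS boundary is different. For equal widths it tends to $w_1=\sqrt{\pi/2}\,\sigma_1$ as $T\to0$, so it lies strictly inside the true ferromagnetic phase at low temperature.

For $L=2$, solving (1) gives
$$\Lambda^2=\tfrac12\Big[\omega_1^2+\omega_2^2+\sqrt{(\omega_1^2-\omega_2^2)^2+4\rho^2\omega_1^2\omega_2^2}\Big],$$
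and (9) reads $b_1^2+b_2^2=1$ in the glassy regime. (The corresponding formulas in [1] have $\rho$ in place of $\rho^2$.)

Suppose that $\sigma_1=\sigma_2=\sigma$ and $N_0=N_2$. Then $\chi_0=\chi_2$ by uniqueness, and the full boundary is
$$\tfrac12\Big[w_1^2+w_2^2+\sqrt{(w_1^2-w_2^2)^2+4\rho^2w_1^2w_2^2}\Big]=\max\big(T^2,\sqrt2\,\sigma^2\big).$$
It does not depend on the width of the middle layer, and it has no re-entrance.

## V. Phase Diagram of DBMs of General Depth

### A. Balanced architectures

Call an architecture *balanced* if $(\sqrt{\lambda_l})$ is the Perron vector of the tridiagonal matrix with entries $\sigma_l^2$. All row sums of $M$ then equal $\vartheta=\beta^2T_{\rm SG}^2$. The following reduction to one species is the one used in [5, 17].

We have $(p,Mp)\le\vartheta\|p\|^2$, with equality when all $p_l$ coincide. By (4), the optimal path of the one-species model with $M=\vartheta$, copied to all layers, is optimal. So all $\chi_l$ are equal, and (9) gives
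$$\chi_l=1/\max(T,T_{\rm SG}).\tag{11}$$
In particular, every positive vector $b$ with $\Lambda(b,1)=1$ occurs in some architecture throughout its glassy regime: take $\sigma_l^2\propto b_l$ and balanced widths.

Now let $w_l=w$ and $\sigma_l=\sigma$, so that $T_{\rm SG}^2=2\sigma^2\cos\frac\pi{L+2}$. Substitute $d_l=\sin lk$ and $c_l=d_{L+1-l}$ in (1) with all $\omega_l=1$. This positive vector is an eigenvector when $k\in[\frac\pi{L+2},\frac\pi{L+1}]$ solves $\sin(L+1)k=\rho\sin k$. The eigenvalue is
$$\Lambda_L(\rho)=\rho\cos k+\sqrt{1-\rho^2\sin^2k}.$$
Consequently the critical singular value is
$$w_c=\frac{\max\big(T,\ \sigma\sqrt{2\cos\frac{\pi}{L+2}}\big)}{\Lambda_L(\rho)}.\tag{12}$$
This holds for arbitrary widths when $T\ge T_{\rm SG}$. It holds at all temperatures for the balanced widths $\lambda_l\propto\sin^2\frac{\pi(l+1)}{L+2}$. It is exact in $\rho$, and its first-order expansion is the paramagnetic boundary found in [1].

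### B. Threshold of the interlayer correlation

Suppose that all bonds have the same signal-to-noise ratio $\gamma=w_l/\sigma_l$. By Theorem 2, its critical value is
$$\gamma_c=1/\Lambda(\sqrt b,\rho).$$
The RBM has $\gamma_c=1$ in its glassy regime.

**Theorem 3.** *Let the depth, the widths and the noise levels be arbitrary, and let $T\le T_{\rm SG}$.*

*(a) We have $\gamma_c\le\max\{1,\sqrt2/(1+\rho)\}$. In particular, $\gamma_c\le1$ if $\rho\ge\rho^*=\sqrt2-1$.*

*(b) We have $\gamma_c\ge\sqrt2/(1+\rho)$ if $\rho\ge1/2$, and $\gamma_c\ge2\sqrt2/3$ if $\rho\le1/2$.*

*(c) For every $L\ge2$, there is an architecture with $\gamma_c>1$ for all $\rho<\rho^*$ and all $T\le T_{\rm SG}$.*

*(d) For every $\rho>0$, there is a 3-layer architecture with $\gamma_c<1$ for all $T\le T_{\rm SG}$.*

*Proof.* Eliminate the layers $L,L-1,\dots$ from $1-\mathcal A$ by Schur complements. This shows that $\Lambda(\omega,\rho)<1$ if and only if all the numbers
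$$z_l=\omega_l^2\,f_\rho(z_{l+1}),\qquad f_\rho(z)=1+\frac{\rho^2z}{1-z},\qquad z_{L+1}=0,$$
are below 1. In particular, $\Lambda(b,1)<1$ if and only if all the numbers $Y_l=b_l^2/(1-Y_{l+1})$, with $Y_{L+1}=0$, are below 1.

(a) For $\rho=\rho^*$ and $0\le z<1$,
$$f_{\rho^*}(z)^2(1-z^2)-1=\frac{4\rho^{*2}\,z\,(z-2^{-1/2})^2}{1-z}\ge0.\tag{13}$$
Suppose that $\Lambda(\sqrt b,\rho^*)<1$, and take $\omega=\sqrt b$. Downward induction gives
$$Y_l\le\frac{b_l^2}{1-z_{l+1}^2}\le b_l^2f_{\rho^*}(z_{l+1})^2=z_l^2<1.$$
This contradicts (9). Hence $\Lambda(\sqrt b,\rho)\ge1$ for all $\rho\ge\rho^*$.

For $\rho<\rho^*$, write $\Lambda=\max_o\,o^\top J_\omega o/o^\top\Sigma^{-1}o$. Here $J_\omega$ and $\Sigma$ are the one-mode pairing and covariance matrices. The matrix $\Sigma/(1+\rho)$ decreases with $\rho$ in the positive semidefinite order, so $\Lambda/(1+\rho)$ is nonincreasing. Therefore $\Lambda(\sqrt b,\rho)\ge(1+\rho)/\sqrt2$.

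(b) Let $\rho\ge1/2$ and $\nu=(1+\rho)^2/2>1$. For every real $t$,
$$(1+\rho-t)^2-\big(1-(1-\rho)t\big)^2(2-t^2)=(t-1)^2\Big[\big((1-\rho)t-\rho\big)^2+2\rho-1\Big]\ge0.$$
With $t=(1+\rho)z$, this says that $f_\rho(z)^2(1-\nu z^2)\le\nu$.

Replace $b$ by $(1-\varepsilon)b$, so that all $Y_l<1$, and take $\omega_l^2=b_l/\nu$. Downward induction gives
$$\nu z_l^2=\frac{b_l^2f_\rho(z_{l+1})^2}{\nu}\le\frac{b_l^2}{1-\nu z_{l+1}^2}\le Y_l<1.$$
Letting $\varepsilon\to0$ gives $\Lambda(\sqrt b,\rho)\le\sqrt\nu$. The bound for $\rho\le1/2$ follows by monotonicity in $\rho$.

(c) Take $b=(2^{-1/2},\frac12,\dots,\frac12,2^{-1/2})$. Then $Y_l=\frac12$ for $l\ge2$ and $Y_1=1$. So $\Lambda(b,1)=1$, and a balanced architecture realizes $b$. At $\rho=\rho^*$ we have $z_l=2^{-1/2}$ for $l\ge2$ and $z_1=1$. Thus $\gamma_c=1$ at $\rho^*$, and $\gamma_c$ is strictly decreasing in $\rho$.

(d) Take a balanced architecture with $0<b_2<\rho^2$ and $b_1=(1-b_2^2)^{1/2}$. Then
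$$z_1\ge(1-b_2^2)f_\rho(b_2)=1-b_2^2+\rho^2b_2(1+b_2)>1,$$
so $\Lambda(\sqrt b,\rho)>1$. ∎

By (12), $\gamma_c\to\sqrt2/(1+\rho)$ along deep balanced networks. Together with the RBM, this shows that (a) is optimal for all $\rho$, and that (b) is optimal for $\rho\ge1/2$.

Theorem 3 gives $\rho^*$ a meaning that does not depend on the architecture. Suppose that $\rho\ge\rho^*$ and that $w_l>\max(T,\sigma_l)$ for all $l$, so that each bond would be a ferromagnetic RBM on its own. Then the stacked network is ferromagnetic. This follows from (a) and monotonicity in $\omega$ for $T\le T_{\rm SG}$, and from $\Lambda\ge\max_lw_l/T$ otherwise.

By (c), this conclusion fails for every $\rho<\rho^*$. By (d), however, depth is not always harmful below $\rho^*$: a weakly coupled extra layer helps at any positive correlation.

### C. Infinite layer limit

We finally return to the equal widths considered in [1].

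**Theorem 4.** *Let $w_l=w$, $\sigma_l=\sigma$ and $N_0=\dots=N_L$. For all $T>0$ and all $\rho$,*
$$\limsup_{L\to\infty}w_c\le\frac{\max(T,\sqrt2\,\sigma)}{1+\rho}.$$
*If $\rho\ge1/2$ or $T\ge\sqrt2\,\sigma$, then $w_c$ converges to the right-hand side.*

*Proof.* For $T\ge\sqrt2\,\sigma$, use (12). Now let $T<\sqrt2\,\sigma$, so that $T<T_{\rm SG}$ for large $L$. The lower bound for $\rho\ge1/2$ is Theorem 3(b).

For the upper bound, put $\vartheta=2\beta^2\sigma^2>1$. We have $(p,Mp)\le\vartheta\|p\|^2$, and $(p,Mp)=\frac L{L+1}\vartheta\|p\|^2$ when all $p_l$ coincide. Give all layers the same magnetization $\mu$. By (4), the free energy is then within $O(1/L)$ of the free energy $F_{\rm SK}(\mu)$ of the one-species model with $M=\vartheta$. So (7) gives
$$\frac{\mu^2}{2(L+1)}\sum_l\frac1{\hat\chi_l}\le F_{\rm SK}(0)-F_{\rm SK}(\mu)+O(1/L).$$
Let $L\to\infty$ and then $\mu\to0$. Lemma 3 and Theorem 1 for one species yield
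$$\limsup_L\frac1{L+1}\sum_l\frac1{\chi_l}\le\sqrt2\,\sigma.$$

Finally, test $\mathcal A$ on the vector whose block in layer $l$ has length $\chi_l^{-1/2}$ and direction $v^{(l)}+u^{(l+1)}$, omitting the missing term in the two end layers. This gives $\Lambda\ge w(1+\rho)L/\sum_l\chi_l^{-1}$, which completes the proof. ∎

## VI. Conclusion

We have determined the ferromagnetic boundary of the Ichikawa–Hukushima model without assuming replica symmetry. It is given by $\Lambda=1$, and it depends on the law of the singular vectors only through their second moments. The susceptibilities come from a unique Parisi order parameter and are marginal throughout the glassy regime.

The value $\sqrt2-1$, found in [1] by comparing two triple points, is the exact correlation from which stacking never destroys ferromagnetic order, whatever the depth, widths and temperature. For $\rho\ge1/2$, no architecture has a critical ratio below $\sqrt2/(1+\rho)$ in its glassy regime, and deep networks of equal widths approach this value.

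Some questions remain open. We have not treated the case $\Lambda=1$, or the division of the ferromagnetic phase into the layer combination and composition phases of [1]. For equal widths with $\rho<1/2$ and $T<\sqrt2\,\sigma$, our results only confine the limit points of $w_c/\sigma$ to the interval $[2\sqrt2/3,\ \sqrt2/(1+\rho)]$.

## Appendix: Proof of Lemma 4

Primes on functions of $(t,x)$ denote $x$-derivatives. Put
$$c=\Phi_{xx},\quad a=m\Phi_x,\quad\eta=a'=mc,\quad y=-c'/c,\quad e=y-2a,\quad\kappa=e'/2.$$
Then $\eta'=-y\eta$ and $y'=2(\eta+\kappa)$.

Steps 1 and 2, and identity (A5), adapt Lopatto's argument [11]. The first two inequalities in (A1) are his (S1) and (S3), and the third is of the same kind. Step 4 and the bound $\langle\kappa\rangle\ge n$ in Step 3 are the additions needed here.

**Step 1: pointwise inequalities.** We claim that, for $x\ge0$,
$$\kappa\ge0,\qquad G:=y\kappa-2\kappa'\ge0,\qquad G_1:=\kappa'+y\kappa\ge0.\tag{A1}$$

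First let $m(t)$ be a step function, and put $\mathcal L=\partial_t+\frac12\partial_x^2+a\partial_x$. For $i\ge2$, the function $\mathcal L\,\partial_x^i\Phi$ is a sum of products of two derivatives of order at least 2. In particular $\mathcal Lc=-\eta c$. The drift is bounded, so the Feynman–Kac formula and induction on $i$ give
$$c\ge C^{-1}e^{-2|x|},\qquad|\partial_x^i\Phi|\le C_ie^{-2|x|},$$
uniformly in $m(\cdot)$. Hence $y$ and all its derivatives are bounded.

Where $m$ is constant, $\mathcal Ly=2\kappa y$. The operator $\mathcal M=\mathcal L-y\partial_x$ satisfies $\mathcal M(f')=(\mathcal Mf)'+(\eta+2\kappa)f'$. Using this rule, we obtain
$$\mathcal My=-2\eta y,\qquad\mathcal M\kappa=(\eta+2\kappa)\kappa,\qquad\mathcal M\kappa'=(2\eta+6\kappa)\kappa'-\eta y\kappa.$$
It follows that
$$\mathcal MG=(\eta+5\kappa)G-3y\kappa^2,\qquad\mathcal MG_1=(4\eta+8\kappa)G_1-6y\kappa(\eta+\kappa).$$

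For large $t$ we have $m=1$ and $\kappa=0$. Going backward in time, a drop of $m$ by $\varepsilon$ adds $\varepsilon c$ to $\kappa$, adds $3\varepsilon yc$ to $G$, and leaves $G_1$ unchanged. The maximum principle on $\mathbb R$ gives $\kappa\ge0$, and hence $y\ge e\ge0$ for $x\ge0$. The maximum principle on $x\ge0$ then applies to the odd functions $G$ and $G_1$, and proves (A1).

General paths follow by approximation and (P1). In particular, $\Phi_{xxx}=-cy\le0$ for $x\ge0$.

**Step 2: a formula for $n'$.** Fix $t\in(0,t_1)$. Since $m$ is constant on $[0,t_1)$, the density of $X_t$ is proportional to $e^{m\Phi-x^2/2t}$. In this appendix, $\langle\cdot\rangle$ and $\operatorname{Cov}$ refer to the probability density $\varpi\propto c^2e^{m\Phi-x^2/2t}$.

Put $\xi=x/t$ and
$$S=-\varpi'/\varpi=2y-a+\xi=3a+2e+\xi,\qquad\mathsf Df=Sf-f'.$$
For odd $f$ and even $f_1$, integration by parts gives
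$$\langle\mathsf Df\rangle=0,\qquad\operatorname{Cov}(\mathsf Df,f_1)=\langle ff_1'\rangle.$$
We call an even function increasing if it is nondecreasing in $|x|$. Two such functions have nonnegative covariance.

Let $g=y^2-2\eta$. Then $g'=y(6\eta+4\kappa)$, so $g$ is increasing. Also $\mathcal L(c^2)=c^2g$. Itô's formula gives $n=\langle g\rangle$ and
$$n'=\operatorname{Var}g+\langle\mathcal Lg-2yg'\rangle=\operatorname{Var}g+\langle4\kappa^2+8\eta\kappa+6\eta^2-12\eta y^2-4\kappa y^2\rangle.\tag{A2}$$

Up to an additive constant, $g=\Psi_0+\Psi_1+\frac12\mathsf D(y+a-\xi)$, where
$$\Psi_0=\kappa-\tfrac12(ae+\eta+a^2),\qquad\Psi_0'=\kappa'-a\kappa,\qquad\Psi_1=\tfrac12(\xi^2+\xi e).$$
Thus
$$\operatorname{Var}g=\operatorname{Cov}(\Psi_0+\Psi_1,g)+\langle(y+a-\xi)\,y\,(3\eta+2\kappa)\rangle.$$
Insert this in (A2), and add $3\langle\mathsf D(\eta y)\rangle+2\langle\mathsf D(\kappa y)\rangle=0$. The result is
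$$n'=\operatorname{Cov}(\Psi_0+\Psi_1,g)+\langle2\kappa y^2-2y\kappa'-2\eta\kappa\rangle.\tag{A3}$$

Let $\Theta(x)=\varpi(x)^{-1}\int_x^\infty(g-n)\varpi$, so that $\mathsf D\Theta=g-n$. Since $g$ is increasing, $\Theta\ge0$ on $x\ge0$. The function $\mathsf Dy-g=y(y-a+\xi)-2\kappa$ is also increasing, because its derivative is at least $G$. The same reasoning therefore gives $\Theta\le y$ on $x\ge0$.

Using $\operatorname{Cov}(\Psi_0,g)=\langle\Theta\Psi_0'\rangle$ and $2\kappa'=y\kappa-G$, we rewrite (A3) as
$$n'=\operatorname{Cov}(\Psi_1,g)+\big\langle\tfrac12\kappa\Theta e+\kappa y^2+G(y-\tfrac12\Theta)-2\eta\kappa\big\rangle.\tag{A4}$$

**Step 3: the case $n>0$.** Substitute $2\eta=y^2-g$ and $\langle\kappa g\rangle=n\langle\kappa\rangle+\langle\Theta\kappa'\rangle$ in (A4). This gives
$$n'=n\langle\kappa\rangle+\operatorname{Cov}(\Psi_1,g)+\big\langle\tfrac12\kappa\Theta(e+y)+G(y-\Theta)\big\rangle\ge n\langle\kappa\rangle.\tag{A5}$$
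The identity $\langle\mathsf Dy\rangle=0$ reads $2\langle\kappa\rangle=2n+\langle2\eta-ay+\xi y\rangle$. The identity $\langle\mathsf Da\rangle=0$ gives $\langle\eta\rangle=\langle aS\rangle\ge\langle ay\rangle$. Hence $\langle\kappa\rangle\ge n$, and $n'\ge n^2$ when $n>0$.

If $m=0$, then $n=\langle y^2\rangle>0$, so the lemma is proved in that case.

**Step 4: $n'\ge0$ for $m>0$.** The identity $\langle\mathsf D(a\kappa)\rangle=0$ gives
$$\langle2\eta\kappa\rangle=\langle a\kappa(3y-2a+2\xi)+aG\rangle.$$
Substitute this in (A4). We have $y^2-3ay+2a^2=e(a+e)$, and $y-a-\frac12\Theta\ge0$ on $x\ge0$. Therefore
$$n'\ge\operatorname{Cov}(\Psi_1,g)+\langle\kappa ea\rangle-\langle2\kappa a\xi\rangle.\tag{A6}$$

Let $I(x)=\int_0^xae'$. It is even and increasing, and $I\le ae$. We treat the three terms of (A6) in turn.

- Since $g'/2\ge6a\eta+4a\kappa=(3a^2+2I)'$ on $x\ge0$, we have $\operatorname{Cov}(\Psi_1,g)\ge\operatorname{Cov}(\xi^2+\xi e,\,3a^2+2I)$.
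- We have $\langle\kappa ea\rangle=\frac14\operatorname{Cov}(\mathsf Da,e^2)\ge\operatorname{Cov}(a^2,e^2)$. Indeed, $\mathsf Da-4a^2=a(2e+\xi)-(\eta+a^2)$ is increasing, because $(\eta+a^2)'=-\eta e$.
- We have $\langle2\kappa a\xi\rangle=\langle\xi I'\rangle=\operatorname{Cov}(\xi^2+2\xi e+3\xi a,\,I)$.

Dropping the nonnegative term $\operatorname{Cov}(\xi^2,I)$, we obtain
$$n'\ge\operatorname{Cov}(V,a^2)-3\operatorname{Cov}(\xi a,I),\qquad V=3\xi^2+3\xi e+e^2.\tag{A7}$$

Let $x>\tilde x$ be the ordered absolute values of two independent samples from $\varpi$, and mark values at $\tilde x$ with a tilde. Then $\operatorname{Cov}(f_1,f_2)=\frac12\mathbb E[(f_1-\tilde f_1)(f_2-\tilde f_2)]$ for even functions.

The ratio $\xi/a$ increases because $a$ is concave on $x\ge0$. The ratio $e/a$ increases because $de/da=2\kappa/\eta$ does, by $G_1\ge0$. With $r=\tilde a/a$, it follows that
$$(V-\tilde V)(a^2-\tilde a^2)\ge Va^2(1-r^2)^2,\qquad(\xi a-\tilde\xi\tilde a)(I-\tilde I)\le\xi e\,a^2.$$

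The density of $a$ is proportional to $\varpi/c$, whose logarithmic $x$-derivative is $-(y-a+\xi)\le0$. Given $x$, the variable $r$ therefore has a nonincreasing density on $[0,1]$. Hence
$$\mathbb E[(1-r^2)^2\mid x]\ge\int_0^1(1-r^2)^2\,dr=\frac8{15}.$$
Finally, $V\ge(3+2\sqrt3)\,\xi e$, and $\frac8{15}(3+2\sqrt3)>3$. So the right-hand side of (A7) is nonnegative. ∎

## References

[1] Y. Ichikawa and K. Hukushima, *Statistical-mechanical study of deep Boltzmann machine given weight parameters after training by singular value decomposition*, arXiv:2205.01272.

[2] R. Salakhutdinov and G. Hinton, *Deep Boltzmann machines*, AISTATS (2009).

[3] D. Alberici, P. Contucci and E. Mingione, *Deep Boltzmann machines: rigorous results at arbitrary depth*, arXiv:2004.04495.

[4] A. Decelle, G. Fissore and C. Furtlehner, *Thermodynamics of restricted Boltzmann machines and related learning dynamics*, arXiv:1803.01960.

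[5] H.-B. Chen, V. Issa and J.-C. Mourrat, *Free energy of non-convex multi-species spin glasses with centered Ising spins*, arXiv:2606.16636.

[6] J. Boursier and J.-C. Mourrat, *Free energy of non-convex multi-species Ising spin glasses with external fields*, arXiv:2610.18350.

[7] H.-B. Chen and V. Issa, *High-temperature free energy for non-convex mean-field spin glasses with Mattis interactions*, arXiv:2603.12034.

[8] P. S. Dey and T. Kang, *Fluctuations of the free energy of the Sherrington–Kirkpatrick model with ferromagnetic interaction*, arXiv:2608.25362.

[9] G. Toulouse, *On the mean field theory of mixed spin glass–ferromagnetic phases*, J. Physique Lett. **41**, L447 (1980).

[10] Y. R. Pei, *Vertical and reentrant ferromagnetic boundaries below the Nishimori point*, arXiv:2609.37479.

[11] P. Lopatto, *Full replica symmetry breaking in the Sherrington–Kirkpatrick model*, arXiv:2607.11756.

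[12] A. Auffinger and W.-K. Chen, *On properties of Parisi measures*, arXiv:1303.3573.

[13] A. Auffinger and W.-K. Chen, *The Parisi formula has a unique minimizer*, arXiv:1402.5132.

[14] A. Jagannath and I. Tobasco, *A dynamic programming approach to the Parisi functional*, arXiv:1502.04398.

[15] W.-K. Chen, *Variational representations for the Parisi functional and the two-dimensional Guerra–Talagrand bound*, arXiv:1501.06635.

[16] *The convex structure of the Crisanti–Sommers formula for multi-species spin glasses*, arXiv:2612.07384.

[17] E. Bates and Y. Sohn, *Balanced multi-species spin glasses*, arXiv:2507.06522.
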